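\documentclass{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MRp}{\mathcal{MR}_p}
\newcommand{\mrp}{\mathit{mr}_p}
\newcommand{\LDX}{\mathcal{L}(D,X)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the quantitative $L^p$ maximal regularity estimates for relatively continuous operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section*{Abstract}
Belin and Lafitte gave an explicit bound for the $L^p$ maximal regularity constant of a relatively continuous operator $A:\overline I\to\LDX$, and deduced a logarithmic estimate under H\"older-type assumptions. We give a short proof of both results, with better bounds. The solution is obtained from $0$ by finitely many corrections $u\mapsto u+S_i(f-u'-Au)$, each defined on the whole time interval. The proof uses Duhamel's formula and one Neumann series. It needs no trace space, no resolvent estimate and no compactness of the embedding $D\hookrightarrow X$. In the logarithmic estimate, the exponent $r/(r-1)$ of the leading term is lowered to $1$.

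\medskip
\noindent Keywords: Nonautonomous Cauchy problem, $L^p$ maximal regularity, relative continuity, defect correction.

\section{Introduction}

Let $D\hookrightarrow X$ be Banach spaces and let $A(t)\in\LDX$ depend on a time $t$ in a bounded interval. We consider the Cauchy problem
\begin{equation}\label{eq:cp}
\left\{
\begin{array}{rcll}
u'(t)+A(t)u(t)&=&f(t), & t\in I=(a,b),\\
u(a)&=&0.
\end{array}
\right.
\end{equation}
Maximal regularity means that every $f\in L^p(I;X)$ produces exactly one solution in $W^{1,p}(I;X)\cap L^p(I;D)$. We write $[A]$ for the norm of the map $f\mapsto u$. Two questions concern us.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{q1} When does $A$ inherit maximal regularity from autonomous operators that approximate it locally in time?
\item\label{q2} How large can $[A]$ be, given the constants of these autonomous operators and the quality of the approximation?
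\end{enumerate}

For \emph{autonomous operators}, maximal regularity was characterized by de Simon \cite{deSimon} in Hilbert spaces and by Weis \cite{Weis} in UMD spaces. Here it is a hypothesis.

For \emph{nonautonomous operators}, Pr\"uss and Schnaubelt \cite{PS} and Amann \cite{Amann} answered \ref{q1} when $A$ is norm continuous. Arendt, Chill, Fornaro and Poupaud \cite[Theorems 2.7 and 2.11]{ACFP} extended this to relatively continuous operators. They solve a perturbed autonomous problem on each piece of a subdivision, and restart the equation from the value reached, which lies in a trace space. Restarting from a trace is also the method of more recent work, see \cite[Proposition 3.1]{AV} and \cite[Section 2]{TV}.

The closest work is that of Belin and Lafitte \cite{BL}, whose main theorem answers \ref{q2} by tracking all constants in this scheme. Their proof combines resolvent estimates for the autonomous parabolic operator, a theorem on restriction to subintervals, an asymptotic study of $[A+\lambda]$, a gluing lemma based on rescaled trace norms, and a covering lemma. A further computation, which the arXiv version defers to a separate text, gives a bound for $\log[A]$ in the H\"older case.

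Our proof never restarts the equation. Write $Lu=u'+Au$. For each piece $I_i$ of a subdivision we construct an operator $S_i$, with values in functions on all of $I$, such that $S_if$ vanishes before $I_i$ and $LS_if=f$ on $I_i$. The iteration
\begin{equation}\label{eq:iteration}
u_0=0,\qquad u_i=u_{i-1}+S_i(f-Lu_{i-1})
\end{equation}
removes the defect on $I_i$ without disturbing earlier times, so it ends at the exact solution. The triangle inequality then answers \ref{q2}. Of the five ingredients listed above, only an elementary form of the covering lemma remains.

The tools are classical. The hypotheses and the freezing of coefficients come from \cite{ACFP,BL}. Iterations of the form \eqref{eq:iteration} are known in numerical analysis as defect correction \cite{Stetter} or successive subspace correction \cite{Xu}. The weighted norm used to construct $S_i$ goes back to Bielecki \cite{Bielecki}. Fixed point maps with a source cut off to one subinterval, and subdivisions that split an integral into equal parts, appear for instance in \cite[Section 2]{TV}, together with trace estimates. Our contribution is to combine these tools into a direct proof, and to sharpen the bounds.

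Section~\ref{sec:main} states the results. Section~\ref{sec:local} constructs the operators $S_i$. Section~\ref{sec:proofs} proves the estimates, checks that they imply those of \cite{BL}, and gives two examples. All comparisons refer to the arXiv version of \cite{BL}.

\section{Main results}\label{sec:main}

We keep the norms and the assumptions of \cite{BL}, so that the constants can be compared directly.

\subsection{Operators and spaces}

Fix $p\in(1,\infty)$, a bounded interval $I=(a,b)$, and nonzero Banach spaces $D\hookrightarrow X$, the embedding being continuous and dense. Set
\[
Y:=L^p(I;X),\qquad E:=\{u\in W^{1,p}(I;X)\cap L^p(I;D):u(a)=0\}.
\]
The norm of $Y$ is written $\norm{\cdot}$, and
\[
\norm{u}_E:=\Big(\norm{u}^p+\norm{u}^p_{L^p(I;D)}+|I|^p\norm{u'}^p\Big)^{1/p}.
\]
Equalities between functions are meant almost everywhere.

Let $A:\overline I\to\LDX$ be bounded and strongly measurable, that is, $A(\cdot)x$ is Bochner measurable for each $x\in D$. Let $\norm{A}_\infty$ be the essential supremum of $\norm{A(t)}_{\LDX}$. The operator $L:E\to Y$, $Lu:=u'+Au$, satisfies
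\begin{equation}\label{eq:Lambda}
\norm{Lu}\le\Lambda\norm{u}_E,\qquad \Lambda:=\norm{A}_\infty+|I|^{-1}.
\end{equation}
It is local: if $u$ vanishes on an interval, so does $Lu$.

\subsection{$L^p$ maximal regularity}

\begin{df}
We write $A\in\MRp(I)$ if $L:E\to Y$ is an isomorphism and, for every $s\in I$, the graph norm of $A(s)$ is equivalent to $\norm{\cdot}_D$. We then set $[A]:=\norm{L^{-1}}_{\mathcal L(Y,E)}$.

For a single operator $A_0\in\LDX$, we write $A_0\in\mrp(\R_+)$ if its graph norm is equivalent to $\norm{\cdot}_D$ and the problem $u'+A_0u=g$, $u(0)=0$, has a unique solution in $W^{1,p}(\R_+;X)\cap L^p(\R_+;D)$ for every $g\in L^p(\R_+;X)$.
\end{df}

We quote one standard fact from the autonomous theory, which is already needed to state the assumptions (see \cite{Dore,Monniaux}). If $A_0\in\mrp(\R_+)$, then $-A_0$ generates a bounded $C_0$-semigroup on $X$, the constant function $A_0$ belongs to $\MRp(I)$, and the solution $u\in E$ of $u'+A_0u=g$ is
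\begin{equation}\label{eq:duhamel}
u(s)=\int_0^{s-a}e^{-\sigma A_0}g(s-\sigma)\dd\sigma .
\end{equation}

\subsection{Relatively continuous operators}

A strongly measurable $A:\overline I\to\LDX$ is \emph{relatively continuous with range} $(\delta_A,\eta_A)$ if, for every $\epsilon>0$, the numbers $\delta_A(\epsilon)>0$ and $\eta_A(\epsilon)\ge0$ satisfy
\[
\norm{A(t)x-A(s)x}_X\le\epsilon\norm{x}_D+\eta_A(\epsilon)\norm{x}_X
\qquad\text{for } x\in D,\ |t-s|\le\delta_A(\epsilon).
\]
Applying this with $\epsilon=1$ along a finite chain of points shows that $A$ is bounded.

To a family of operators $A_0(t)\in\mrp(\R_+)$ we attach the quantities
\begin{gather*}
K_0(t):=[A_0(t)],\qquad M_0(t):=\sup_{\sigma\ge0}\norm{e^{-\sigma A_0(t)}}_{\mathcal L(X)},\qquad h:=(K_0+1)(M_0+1),\\
\epsilon_0:=\frac1{2h},\qquad \rho_A:=\delta_A\circ\epsilon_0,\qquad \mu_A:=\eta_A\circ\epsilon_0 .
\end{gather*}
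Here $[A_0(t)]$ is the constant, on $I$, of the autonomous operator $A_0(t)$. Since $M_0\ge1$,
\begin{equation}\label{eq:quarter}
\epsilon_0K_0\le\tfrac14 .
\end{equation}
The main assumption is the following.

\begin{description}
\item[(A1)] $A$ is relatively continuous with range $(\delta_A,\eta_A)$, and for each $t\in\overline I$ there is $A_0(t)\in\mrp(\R_+)$ such that
\begin{equation}\label{eq:A1}
\norm{A(s)x-A_0(t)x}_X\le\epsilon_0(t)\norm{x}_D+\mu_A(t)\norm{x}_X
\end{equation}
for all $x\in D$ and all $s\in I$ with $|s-t|\le\rho_A(t)$.
\end{description}
The difference $A(s)-A_0(t)$ is called $B(t,s)$ in \cite{BL}. The second assumption describes the H\"older case.
\begin{description}
\item[(A2)] There are $\alpha\ge1$, $\beta\ge0$, $m_\delta\in(0,1]$, $m_\eta\ge0$ and $r\in(1,\infty)$ such that
\[
\delta_A(\epsilon)=m_\delta\epsilon^\alpha,\qquad \eta_A(\epsilon)\le m_\eta\epsilon^{-\beta}\quad(\epsilon>0),\qquad h^\alpha\in L^r(I).
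\]
\end{description}
In that case we set $\Gamma:=\norm{h^\alpha}_{L^r(I)}$, $\gamma:=\Gamma/m_\delta$ and $r^*:=r/(r-1)$.

\subsection{Main estimates and scheme of the proof}

\begin{df}
A subdivision with center points
\[
a=\tau_0\le t_1<\tau_1<t_2<\dots<\tau_{N-1}<t_N\le\tau_N=b
\]
is \emph{adapted} if each $I_i:=(\tau_{i-1},\tau_i)$ is contained in $[t_i-\rho_A(t_i),t_i+\rho_A(t_i)]$. In particular $|I_i|\le2\rho_A(t_i)$. We then set
\[
G_i:=2K_0(t_i)\exp\big(4M_0(t_i)\mu_A(t_i)|I_i|\big).
\]
\end{df}

\begin{thm}\label{thm:main}
Under \textup{(A1)}, adapted subdivisions exist and $A\in\MRp(I)$. Every adapted subdivision satisfies
\begin{equation}\label{eq:product}
1+\Lambda[A]\le\prod_{i=1}^N(1+\Lambda G_i),
\end{equation}
and also
\begin{equation}\label{eq:sum}
[A]\le2\sum_{i=1}^NG_i\prod_{j=i+1}^N\big(2+2\norm{A}_\infty G_j\big).
\end{equation}
\end{thm}

Estimate \eqref{eq:product} is the one we use afterwards. We include the variant \eqref{eq:sum} because its right-hand side is always at most half the explicit constant of \cite[Section 2.4.2]{BL}; see Section~\ref{sec:compare}.

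\begin{thm}\label{thm:log}
Assume \textup{(A1)}, where now only $t\in I$ is required, and \textup{(A2)}. Then $A\in\MRp(I)$ and
\begin{equation}\label{eq:log}
\log[A]\le C\Big(\gamma\log(2+\gamma)+m_\eta\big(m_\delta\gamma^{r^*}\big)^{\frac{\beta+1}{\alpha}}\Big),
\end{equation}
where $C$ depends only on $|I|$, $\norm{A}_\infty$, $r$, $\alpha$ and $\beta$. In particular, with another such constant, the estimate of \cite{BL} holds:
\begin{equation}\label{eq:logBL}
\log[A]\le C\Big(\gamma^{r^*}\big(1+m_\eta m_\delta^{s_2}\Gamma^{s_1}+\log\gamma\big)+m_\eta+1\Big),
\end{equation}
where $s_1:=r^*\big(\frac{\beta+1}{\alpha}-1\big)$ and $s_2:=\frac{\beta+1}{\alpha+1}-\frac{\alpha+1/r}{\alpha+1}\,s_1$.
\end{thm}

\begin{rem}\label{rem:corrections}
Theorem~\ref{thm:main} corrects two details of the statement printed in \cite{BL}.
\begin{enumerate}[label=(\roman*)]
\item There, (A1) is written for $t$ in the open interval and the centers are interior. The proof, however, covers $[a,b]$, and its covering lemma allows $t_1=a$ and $t_N=b$. We follow the proof, because the theorem is false without an assumption at the endpoints (Example~\ref{ex:endpoint}).
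\item The printed statement also asserts $\rho_A(t_i)\le|I_i|$. This cannot always be achieved: take $A=A_0$ constant and $\delta_A\equiv2|I|$. Our bounds hold for all adapted subdivisions, including any with this property. Moreover, \eqref{eq:A1} remains true when the radius is decreased. Replacing $\rho_A(t_i)$ by $\min\{\rho_A(t_i),|I_i|\}$ keeps the subdivision adapted, leaves $G_i$ unchanged, and gives $\rho_A(t_i)\le|I_i|\le2\rho_A(t_i)$.
\end{enumerate}
\end{rem}

Theorem~\ref{thm:main} follows from one lemma and the iteration \eqref{eq:iteration}. Theorem~\ref{thm:log} is \eqref{eq:product} for the subdivision that splits $\int_I1/\rho_A$ into equal parts.

\section{Perturbation on one subinterval}\label{sec:local}

\begin{lem}\label{lem:local}
Let $t$ be a point at which \eqref{eq:A1} holds, and let $J=(c,d)\subset I$ be contained in $[t-\rho_A(t),t+\rho_A(t)]$. There is a linear map $S:Y\to E$ such that
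\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:bound} $\norm{Sf}_E\le2K_0(t)\,e^{4M_0(t)\mu_A(t)|J|}\,\norm{\one_Jf}$;
\item\label{i:right} $Sf=0$ on $(a,c)$ and $LSf=f$ on $J$;
\item\label{i:left} if $v\in E$ vanishes on $(a,c)$, then $SLv=v$ on $(a,d)$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop $t$ from the notation, and write $|g|_s:=\norm{g}_{L^p((a,s);X)}$. Let $R:Y\to E$ be the inverse of $u\mapsto u'+A_0u$, whose norm is $K_0$. By \eqref{eq:duhamel}, $R$ is causal: $Rg=R(\one_{(a,s)}g)$ on $(a,s)$. Causality and Minkowski's inequality in \eqref{eq:duhamel} give, respectively,
\begin{equation}\label{eq:R}
\norm{Rg}_{L^p((a,s);D)}\le K_0|g|_s,\qquad |Rg|_s\le M_0\int_a^s|g|_\sigma\dd\sigma .
\end{equation}

Let $Y_J$ be the space of those $g\in Y$ that vanish outside $J$. For $g\in Y_J$ we have
\begin{equation}\label{eq:identity}
\one_JLRg=g+Vg,\qquad\text{where } Vg:=\one_J(A-A_0)Rg .
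\end{equation}
Put $\lambda:=4M_0\mu_A$. By \eqref{eq:A1}, \eqref{eq:R} and \eqref{eq:quarter},
\[
|Vg|_s\le\frac14|g|_s+\frac\lambda4\int_c^s|g|_\sigma\dd\sigma\qquad(c\le s\le d).
\]
Equip $Y_J$ with the norm $\norm{g}_*:=\sup_{c\le s\le d}e^{-\lambda(s-c)}|g|_s$, which satisfies $\norm{g}_*\le\norm{g}\le e^{\lambda|J|}\norm{g}_*$. Since $\lambda\int_c^se^{\lambda(\sigma-c)}\dd\sigma\le e^{\lambda(s-c)}$, we get $\norm{Vg}_*\le\frac12\norm{g}_*$. By the Neumann series, $1+V$ is invertible on $Y_J$, and $\norm{(1+V)^{-1}g}\le2e^{\lambda|J|}\norm{g}$. Define
\[
Sf:=R(1+V)^{-1}(\one_Jf).
\]
Then \ref{i:bound} holds, and \ref{i:right} follows from causality and \eqref{eq:identity}.

For \ref{i:left}, the function $g:=\one_J(v'+A_0v)$ equals $v'+A_0v$ on $(a,d)$, so $Rg=v$ on $(a,d)$ by causality. Hence $\one_JLv=\one_JLRg=(1+V)g$, and therefore $SLv=Rg=v$ on $(a,d)$.
\end{proof}

\section{Proofs of the main estimates and examples}\label{sec:proofs}

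\subsection{General relatively continuous operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Subdivision.} Choose a minimal finite cover of $\overline I$ by intervals $U_i=(t_i-\rho_A(t_i),t_i+\rho_A(t_i))$, with $t_1<\dots<t_N$ in $\overline I$. None contains another, so both endpoints of $U_i$ increase with $i$. It follows that $a\in U_1$, that $b\in U_N$, and that consecutive intervals overlap. Any choice of $\tau_i\in U_i\cap U_{i+1}\cap(t_i,t_{i+1})$, $0<i<N$, gives an adapted subdivision.

Now fix an arbitrary adapted subdivision. From here on, \eqref{eq:A1} is used only at its centers. Let $S_i$ be given by Lemma~\ref{lem:local} for $t=t_i$ and $J=I_i$.

\medskip\noindent\textbf{Existence and estimate \eqref{eq:product}.} Let $\norm{f}\le1$ and define $u_0,\dots,u_N\in E$ by \eqref{eq:iteration}. By Lemma~\ref{lem:local}\ref{i:right}, $Lu_i=Lu_{i-1}$ on $(a,\tau_{i-1})$ and $Lu_i=f$ on $I_i$. By induction $Lu_i=f$ on $(a,\tau_i)$, so $Lu_N=f$. By Lemma~\ref{lem:local}\ref{i:bound} and \eqref{eq:Lambda},
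\[
\norm{u_i}_E\le\norm{u_{i-1}}_E+G_i\big(1+\Lambda\norm{u_{i-1}}_E\big),
\]
that is,
\[
1+\Lambda\norm{u_i}_E\le(1+\Lambda G_i)\big(1+\Lambda\norm{u_{i-1}}_E\big).
\]
Multiplying these inequalities gives the bound \eqref{eq:product}.

\medskip\noindent\textbf{Uniqueness.} Let $v\in E$ with $Lv=0$. If $v$ vanishes on $(a,\tau_{i-1})$, then it vanishes on $(a,\tau_i)$ by Lemma~\ref{lem:local}\ref{i:left}. Hence $v=0$.

\medskip\noindent\textbf{Graph norms.} Let $s\in I\cap\overline{I_i}$ and $x\in D$. The maximal regularity inequality of $A_0(t_i)$, applied to the function $\sigma\mapsto(\sigma-a)x$, gives
\[
\norm{x}_D\le K_0(t_i)\big(\norm{A_0(t_i)x}_X+c\norm{x}_X\big),\qquad c:=(p+1)^{1/p}/|I|.
\]
By \eqref{eq:A1} and \eqref{eq:quarter}, $\frac34\norm{x}_D\le K_0(t_i)\big(\norm{A(s)x}_X+(c+\mu_A(t_i))\norm{x}_X\big)$. The converse bound holds because $A(s)\in\LDX$. Thus $A\in\MRp(I)$.

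\medskip\noindent\textbf{The variant \eqref{eq:sum}.} Before step $i$ of \eqref{eq:iteration}, we are free to replace $u_{i-1}$ by any $z\in E$ that agrees with it on $(a,\tau_{i-1})$. Extend all functions by zero to the left of $a$, and take the even reflection: $z(s):=u_{i-1}(s^*)$ for $s>\tau_{i-1}$, where $s^*:=2\tau_{i-1}-s$. Then $z\in E$ and $\norm{z}_E\le2\norm{u_{i-1}}_E$. Since $Lu_{i-1}=f$ before $\tau_{i-1}$,
\[
(f-Lz)(s)=f(s)+f(s^*)-(Au_{i-1})(s^*)-A(s)u_{i-1}(s^*)\qquad(s\in I_i).
\]
For $\norm{f}\le1$, the new iterate $u_i:=z+S_i(f-Lz)$ therefore satisfies
\[
\norm{u_i}_E\le\big(2+2\norm{A}_\infty G_i\big)\norm{u_{i-1}}_E+2G_i,
\]
and \eqref{eq:sum} follows by induction.
\end{proof}

\subsection{H\"older-type relatively continuous operators}

\begin{proof}[Proof of Theorem~\ref{thm:log}, estimate \eqref{eq:log}]
The symbol $\lesssim$ hides constants that depend only on $|I|$, $\norm{A}_\infty$, $r$, $\alpha$ and $\beta$. Set
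\[
w:=\frac1{\rho_A}=\frac{(2h)^\alpha}{m_\delta}\ge1,\qquad W:=\int_Iw,\qquad N:=\lceil W\rceil,\qquad\theta:=\frac WN .
\]
Since $\norm{w}_{L^r(I)}=2^\alpha\gamma$, we have $|I|\le W\lesssim\gamma$. Consequently $N\le(1+|I|^{-1})W\lesssim\gamma$ and $1\lesssim\theta\le1$.

Divide $I$ into $N$ consecutive intervals $I_i$ with $\int_{I_i}w=\theta$, and choose $t_i\in I_i$ with $w(t_i)\le\theta/|I_i|$. Then $|I_i|\le\rho_A(t_i)$, so the subdivision is adapted. Its centers lie in $I$, so the proof of Theorem~\ref{thm:main} gives $A\in\MRp(I)$ and \eqref{eq:product}.

By H\"older's inequality $\theta\le|I_i|^{1/r^*}2^\alpha\gamma$. Hence $w(t_i)\le1/|I_i|\lesssim\gamma^{r^*}$, which means that
\[
h(t_i)\lesssim H:=(m_\delta\gamma^{r^*})^{1/\alpha}\le\gamma^{r^*/\alpha}.
\]
Using $K_0\le h$ and $M_0\mu_A\le2^\beta m_\eta h^{\beta+1}$, we obtain
\[
\log(1+\Lambda G_i)\le\log\big(1+2\Lambda K_0(t_i)\big)+4M_0(t_i)\mu_A(t_i)|I_i|
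\lesssim\log(2+\gamma)+m_\eta H^{\beta+1}|I_i| .
\]
Since $\Lambda\ge|I|^{-1}$, estimate \eqref{eq:product} gives $\log[A]\le\log|I|+\sum_i\log(1+\Lambda G_i)$. As $1\le N\lesssim\gamma$, this proves \eqref{eq:log}.
\end{proof}

\subsection{Recovering the constants of Belin and Lafitte}\label{sec:compare}

This subsection only compares formulas.

\paragraph{The logarithmic estimate \eqref{eq:logBL}.}
Let $k:=(\beta+1)/\alpha$. Then $s_1=r^*(k-1)$, and the identity $r^*(\alpha+1/r)=r^*(\alpha+1)-1$ gives $s_2=k-s_1-\frac1{\alpha+1}$. Since $m_\delta\le1$,
\[
\gamma^{r^*}m_\delta^{s_2}\Gamma^{s_1}=m_\delta^{-\frac1{\alpha+1}}\big(m_\delta\gamma^{r^*}\big)^k\ge\big(m_\delta\gamma^{r^*}\big)^k .
\]
Moreover $\gamma^{r^*}\log\gamma\ge-1/e$ and $r^*>1$, so
\[
\gamma\log(2+\gamma)\lesssim\gamma^{r^*}+\tfrac12\le\gamma^{r^*}(1+\log\gamma)+1 .
\]
Thus \eqref{eq:log} implies \eqref{eq:logBL}, which completes the proof of Theorem~\ref{thm:log}.

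\paragraph{The general estimate.}
With $q:=p/(p-1)$, the bound for $[A]$ in \cite{BL} is
\[
K:=\sum_{i=1}^N\kappa_{2,i}\,\widetilde G_i\prod_{j=i+1}^N\big(\kappa_{1,j}+\kappa_{1,j}^{1/p}\kappa_{2,j}^{1/q}Q_j\big),
\]
where $\kappa_{1,j}=\frac{\tau_j-a}{\tau_{j-1}-a}\ge1$, $\kappa_{2,j}=\frac{\tau_j-a}{|I_j|}\ge1$, and
\begin{align*}
\widetilde G_i&=4\big(M_0(t_i)+1\big)K_0(t_i)\,c_p\big(-4M_0(t_i)\mu_A(t_i)|I_i|\big),\\
c_p(-\nu)&=e^\nu\inf_{0<\sigma<1}\max\big\{1+\sigma^{1-p}\nu^p,\,(1-\sigma)^{1-p}\big\}^{1/p}\qquad(\nu\ge0),\\
Q_j&=\min_{\sigma\ge1}\sigma^{1/p}\Big(1+2^{1/q}\max\big\{\norm{A}_\infty,(\sigma|I_j|)^{-1}\big\}\widetilde G_j\Big).
\end{align*}
Since $M_0\ge1$ and $c_p(-\nu)\ge e^\nu$, we have $\widetilde G_i\ge4G_i$, and hence $Q_j\ge1+4\norm{A}_\infty G_j$. Therefore
\[
K\ge4\sum_{i=1}^NG_i\prod_{j=i+1}^N\big(2+4\norm{A}_\infty G_j\big),
\]
and \eqref{eq:sum} yields $[A]\le K/2$ for every adapted subdivision.

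\subsection{Examples}

The first example justifies Remark~\ref{rem:corrections}(i). The second shows that the term $\gamma\log(2+\gamma)$ in \eqref{eq:log} is optimal up to the logarithm, among bounds whose constant does not depend on the spaces.

\begin{ex}\label{ex:endpoint}
Let $p=2$, $I=(0,1)$ and $X=\ell^2$. Let $\overline Ae_n=ne_n$ for $n\ge1$, and let $D$ be the domain of $\overline A$, with $\norm{x}_D=\norm{\overline Ax}_X$. The operator $A(t)=A_0(t)=t\overline A$ satisfies (A1) at every $t>0$, with $\delta_A(\epsilon)=\epsilon$ and $\eta_A=0$. Take a nonzero $\phi\in C_c^\infty(0,1)$ and set $u_n(t)=\phi(\sigma)e_n$, where $\sigma=\sqrt n\,t$. Then
\[
\norm{u_n(t)}_D=n|\phi(\sigma)|,\qquad\norm{Lu_n(t)}_X=\sqrt n\,|\phi'(\sigma)+\sigma\phi(\sigma)| .
\]
So $\norm{u_n}_E/\norm{Lu_n}\to\infty$, and $A$ is not maximally regular.
\end{ex}

\begin{ex}\label{ex:sharp}
We rescale a rotating system of the classical Markus--Yamabe type \cite{MY}. Let $I=(0,1)$ and $n\ge2$. Let $X=\mathbb C^2$ with the Euclidean norm, and $D=\mathbb C^2$ with $\norm{x}_D=n|x|$. Set
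\[
A(t)=A_0(t)=n\,e^{nt\Omega}Pe^{-nt\Omega},\qquad
P=\begin{pmatrix}1&-5\\0&1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $\norm{A}_\infty=\norm{P}_{\mathcal L(X)}\le6$ and $\norm{e^{-\sigma A(t)}}_{\mathcal L(X)}\le(1+5n\sigma)e^{-n\sigma}$. Hence $M_0\le5$, and Young's inequality in \eqref{eq:duhamel} gives $K_0\le49$. For every $\alpha\ge1$,
\[
\norm{A(t)-A(s)}_{\LDX}\le12\min\{1,n|t-s|\}\le12(n|t-s|)^{1/\alpha}.
\]
So (A1) and (A2) hold with $m_\delta=12^{-\alpha}/n$ and $m_\eta=0$, and $\gamma$ is comparable to $n$.

The unit vector $x=(2,1)/\sqrt5$ satisfies $(1+\Omega+P)x=0$, so $u(t)=e^{nt}e^{nt\Omega}x$ solves $u'+Au=0$. The function $v(t)=\min\{nt,1\}u(t)$ belongs to $E$, with $\norm{Lv}\le ne$ and $\norm{v}_E\ge\frac n2e^{n/2}$. Together with \eqref{eq:log}, this gives
\[
\tfrac n2-2\le\log[A]\le Cn\log n,
\]
where $C$ does not depend on $n$.
\end{ex}

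\section{Conclusion and perspectives}

The main estimates of \cite{BL} follow from the causality of the autonomous solution operators, one Neumann series and finitely many corrections. We have not revisited the applications given there to stability and to quasilinear equations, which use these estimates only through their statements.

We do not know whether the factor $\log(2+\gamma)$ can be removed from \eqref{eq:log}, nor what the best coefficient of $m_\eta$ is.

\begin{thebibliography}{99}

\bibitem{AV} A.~Agresti and M.~Veraar. Stochastic maximal $L^p(L^q)$-regularity for second order systems with periodic boundary conditions. arXiv:2106.01274.

\bibitem{Amann} H.~Amann. Maximal regularity for nonautonomous evolution equations. \emph{Adv. Nonlinear Stud.}, 4:417--430, 2004.

\bibitem{ACFP} W.~Arendt, R.~Chill, S.~Fornaro, and C.~Poupaud. $L^p$-maximal regularity for non-autonomous evolution equations. \emph{J. Differential Equations}, 237:1--26, 2007.

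\bibitem{BL} T.~Belin and P.~Lafitte. Quantitative estimates of $L^p$ maximal regularity for nonautonomous operators and global existence for quasilinear equations. \emph{Electron. J. Differential Equations}, 2025(18):1--40, 2025. arXiv:2403.00386.

\bibitem{Bielecki} A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{deSimon} L.~de Simon. Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. \emph{Rend. Sem. Mat. Univ. Padova}, 34:205--223, 1964.

\bibitem{Dore} G.~Dore. $L^p$ regularity for abstract differential equations. In \emph{Functional Analysis and Related Topics, 1991}, Lecture Notes in Math. 1540, pages 25--38. Springer, 1993.

\bibitem{MY} L.~Markus and H.~Yamabe. Global stability criteria for differential systems. \emph{Osaka Math. J.}, 12:305--317, 1960.

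\bibitem{Monniaux} S.~Monniaux. Maximal regularity and applications to PDEs. In \emph{Analytical and Numerical Aspects of Partial Differential Equations}, pages 247--287. De Gruyter, 2009.

\bibitem{PS} J.~Pr\"uss and R.~Schnaubelt. Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time. \emph{J. Math. Anal. Appl.}, 256:405--430, 2001.

\bibitem{Stetter} H.~J. Stetter. The defect correction principle and discretization methods. \emph{Numer. Math.}, 29:425--443, 1978.

\bibitem{TV} E.~Theewis and M.~Veraar. Maximal regularity for evolution equations with critical singular perturbations. arXiv:2602.00895, 2026.

\bibitem{Weis} L.~Weis. Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity. \emph{Math. Ann.}, 319:735--758, 2001.

\bibitem{Xu} J.~Xu. Iterative methods by space decomposition and subspace correction. \emph{SIAM Rev.}, 34:581--613, 1992.

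\end{thebibliography}

\end{document}
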